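\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{conjecture}[definition]{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\sgn}{sgn}

\title{Defining equations of projection determinantal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A projection determinantal point process of rank $k$ on $N$ items gives each $k$-set a probability proportional to a squared Pl\"ucker coordinate. The variety underlying this model is the squared Grassmannian. Devriendt, Friedman, Reinke and Sturmfels conjectured that its prime ideal is generated by quartics, and they verified this when $k=2$ and when $(k,N)=(3,6)$. We show that, up to duality and trivial cases, the conjecture is false for every other pair $(k,N)$. The first obstruction is an explicit quintic for $(k,N)=(3,7)$. Moreover, no constant can replace four: for $k\ge4$ the ideal has minimal generators of degree at least $\min\{(k-3)^2/2,\,2(N-k-5)/3\}$. These failures occur only at processes that split into independent blocks. At all other points of the variety, the quartics generate the ideal locally.
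\end{abstract}

\section{Introduction}

Determinantal point processes (DPPs) are random subsets whose inclusion probabilities are the principal minors of a kernel. They originate in the study of fermions \cite{Mac75} and are now a standard model of repulsion in probability \cite{Lyo03} and machine learning \cite{KulTas12}. The basic examples are the \emph{projection} DPPs, whose kernel is an orthogonal projection. They include uniform spanning trees, and every DPP with a symmetric kernel is a mixture of them \cite{HKPV06}.

A projection DPP of rank $k$ on $N$ items has $\binom Nk$ probabilities but only $k(N-k)$ parameters, so its probabilities satisfy many polynomial equations. Devriendt, Friedman, Reinke and Sturmfels \cite{DFRS24} named the variety defined by these equations the \emph{squared Grassmannian}. They proved that its prime ideal is generated by quartics when $k=2$, checked the same statement by computer when $(k,N)=(3,6)$, and conjectured it for all $k$ and $N$.

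The evidence for this conjecture goes back to Holtz and Sturmfels \cite{HolStu07}. They observed that the principal minors of a symmetric matrix satisfy quartic equations derived from Cayley's hyperdeterminant, and Oeding \cite{Oed11} proved that these equations characterize such minors. Al Ahmadieh and Vinzant \cite[Corollary 6.4]{AlAVin24} then showed that quartics of the same kind cut out every squared Grassmannian as a set. To our knowledge, no further case of the conjecture on the ideal has been decided, and no minimal generator of degree larger than four was known.

In this paper, we settle the conjecture for all $k$ and $N$. Our guide is the analysis of the likelihood of DPPs by Brunel, Moitra, Rigollet and Urschel \cite{BMRU17}. By expanding a determinantal identity, they showed that the Fisher information is nondegenerate exactly when the graph of the kernel is connected, and that at the other kernels the local geometry is decided by terms of higher order. We carry this dichotomy over from the likelihood to the ideal. At a connected point, their shortest path argument leads to a proof that the quartics generate the ideal locally (Theorem~\ref{ThmIrreducible}). At a completely decoupled point, every probability is constant to first order. There we compare the terms of higher order that change sign when items are exchanged, and we find new generators. The first is a quintic, which refutes the conjecture in every case left open (Theorem~\ref{ThmClassification}). The others form an explicit family whose degrees grow quadratically with the rank (Theorem~\ref{ThmDegree}).

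Section~\ref{SEC:prelim} introduces the model and its ideal. Section~\ref{SEC:quartics} examines what the quartics generate, and Section~\ref{SEC:degree} constructs generators of large degree. Section~\ref{SEC:conclusion} lists open problems, and the proofs occupy Section~\ref{SEC:proofs}.

\subsubsection*{Notation.}
We write $[N]=\{1,\dots,N\}$ and $z^J=\prod_{j\in J}z_j$. For a matrix $H$, the submatrix with rows $S$ and columns $J$ is $H_{S,J}$. A polynomial is \emph{multiaffine} if it has degree at most one in each variable. For an $N\times N$ matrix $M$ over a commutative ring, we set
$$
f_M(z)=\det\big(I+\Diag(z)M\big),\qquad z=(z_1,\dots,z_N).
$$
The \emph{graph} of a symmetric matrix $M$ has an edge $\{i,j\}$ whenever $i\ne j$ and $M_{ij}\neq0$. As in \cite{BMRU17}, $M$ is \emph{irreducible} if this graph is connected. We work over $\C$.

\section{Projection processes and their relations}
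\label{SEC:prelim}

\subsection{Definitions}

Let $V$ be a real $k\times N$ matrix of rank $k$, and let $V_A$ be its submatrix with columns $A$. The projection DPP associated with the row space of $V$ is the random $k$-subset $Z$ of $[N]$ with
$$
\mathbb P[Z=A]=\frac{\det(V_A)^2}{\det(VV^\top)}\,.
$$
Introduce a variable $q_A$ for each $k$-subset $A$ of $[N]$.

\begin{definition}
A \emph{relation} is a polynomial in the $q_A$ that vanishes at $(\det(V_A)^2)_A$ for every complex $k\times N$ matrix $V$. The relations form a homogeneous prime ideal $\cI_{k,N}$, whose projective variety is the \emph{squared Grassmannian}. We denote by $D(k,N)$ the least $d$ such that $\cI_{k,N}$ is generated in degrees at most $d$.
\end{definition}

Passing to orthogonal complements shows that $q_A\mapsto q_{[N]\setminus A}$ identifies $\cI_{k,N}$ with $\cI_{N-k,N}$. The ideal is zero when $\min(k,N-k)\le1$, so we assume throughout that $2\le k\le N-2$.

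\begin{conjecture}[{\cite[Conjecture 3.7]{DFRS24}}]\label{Conj}
The ideal $\cI_{k,N}$ is generated by quartics.
\end{conjecture}

\subsection{Local coordinates}

After relabeling the items, every point of the squared Grassmannian comes from a matrix $V=[\,I_k\ H\,]$. We index the rows of $H$ by $[k]$ and its columns by $[N]\setminus[k]$. For a set $S$ of rows and a set $J$ of columns with $|S|=|J|$, write
$$
q_{S,J}=q_{([k]\setminus S)\cup J}\,.
$$
This variable takes the value $\det(H_{S,J})^2$, and $q(H)$ denotes the vector of these values.

Let $\cP$ be the polynomial ring obtained by setting $q_{\emptyset,\emptyset}=1$. The image of $\cI_{k,N}$ in $\cP$ is the ideal $\cJ$ of polynomials that vanish at $q(H)$ for all $H$. Let $\cJ^{(d)}$ be the ideal generated by the elements of $\cJ$ of degree at most $d$. These elements are precisely the images of the homogeneous relations of degree $d$. In particular, $D(k,N)\le d$ implies $\cJ^{(d)}=\cJ$.

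\begin{definition}
We say that \emph{degree $d$ suffices at $H$} if for every $G\in\cJ$ there is $U\in\cP$ such that $U(q(H))\ne0$ and $UG\in\cJ^{(d)}$.
\end{definition}

The relations of degree $d$ define the squared Grassmannian as a scheme if and only if degree $d$ suffices at every $H$. This is a weaker requirement than $D(k,N)\le d$.

Give $q_{S,J}$ the indicator vector of $S\cup J$ as its \emph{multidegree}. Rescaling the rows and columns of $H$ shows that $\cJ$ is multigraded, and hence so is $\cJ^{(d)}$. Both ideals are stable under permutations of the rows and of the columns. The next lemma explains the role of the point $H=0$, where all items are independent.

\begin{lemma}\label{LemRestrict}
\begin{enumerate}
\item[(i)] Degree $d$ suffices at $H=0$ if and only if $\cJ^{(d)}=\cJ$.
\item[(ii)] Let $\cP'\subset\cP$ be the subring generated by the variables of a submatrix of $H$, with ideals $\cJ'$ and $\cJ'^{(d)}$ defined as above. Then $\cJ'\setminus\cJ'^{(d)}\subset\cJ\setminus\cJ^{(d)}$.
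\end{enumerate}
\end{lemma}

\section{The reach of the quartics}
\label{SEC:quartics}

\subsection{Irreducible points}

Associate with $H$ the complex symmetric $N\times N$ matrix
$$
L_H=\sqrt{-1}\begin{pmatrix}0&H\\H^\top&0\end{pmatrix}.
$$
We call $H$ \emph{irreducible} if $L_H$ is, that is, if the nonzero entries of $H$ form a connected bipartite graph on $[N]$. For real $H$, this says that the process does not split into independent processes on two complementary sets of items.

\begin{theorem}\label{ThmIrreducible}
Degree four suffices at every irreducible $H$.
\end{theorem}

Thus the quartics can fail locally only at reducible points. These are the analogues of the kernels where the Fisher information degenerates \cite[Theorem 8]{BMRU17}.

\subsection{A quintic relation}\label{SEC:quintic}

Let $(k,N)=(3,7)$. Regard the items $1,2,3,4$ as the vertices of a tetrahedron. Its \emph{edges} $e$ and \emph{faces} $F$ are the subsets of $[4]$ of sizes two and three, and $\bar e=[4]\setminus e$ is the edge opposite to $e$. For $i\in[4]$ and distinct $u,v\in\{5,6,7\}$, rename the variables as
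$$
r_i=q_{[4]\setminus\{i\}},\qquad t_e(u)=q_{\bar e\cup\{u\}},\qquad s_F(u,v)=q_{([4]\setminus F)\cup\{u,v\}}\,.
$$
The only remaining variable is $q_{\{5,6,7\}}$. For two expressions $\alpha(\cdot)$ and $\beta(\cdot)$, write $\alpha\wedge\beta=\alpha(6)\beta(7)-\alpha(7)\beta(6)$. Consider
\begin{equation}\label{EqQuintic}
Q_0=\sum_F s_F(5,\cdot)\wedge\Big(\sum_{e\subset F}t_e-2\sum_{e\not\subset F}t_e\Big)
-\sum_e t_e(5)\,\Big(2t_e-\sum_{e'\neq e,\bar e}t_{e'}\Big)\wedge t_{\bar e}\,.
\end{equation}
For a monomial of $Q_0$, let $\nu_i$ be the number of its factors whose subscript contains $i$. Then $\nu_i\le2$ for all $i\in[4]$. Multiplying each monomial by $\prod_{i}r_i^{2-\nu_i}$ gives a homogeneous quintic $Q$. Each monomial of $Q$ contains the items $1,2,3,4$ three times and the items $5,6,7$ once.

\begin{proposition}\label{PropQuintic}
The quintic $Q$ is a relation, and its image in $\cP$ does not lie in $\cJ^{(4)}$.
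\end{proposition}

This single relation decides all the remaining cases of the conjecture.

\begin{theorem}\label{ThmClassification}
Conjecture~\ref{Conj} holds if and only if $\min(k,N-k)=2$ or $(k,N)=(3,6)$. In every other case, $\cI_{k,N}$ has a minimal generator of degree five, and the quartic relations do not define the squared Grassmannian even as a scheme.
\end{theorem}

The positive cases are those of \cite{DFRS24}, where $(3,6)$ is a computer calculation. The negative cases are proved here by hand.

The idea of detecting a minimal generator through a symmetry type that relations of lower degree cannot produce appears in work of Bruns, Conca and Varbaro \cite{BCV13} on minors of a generic matrix. The cubic relations among $2\times2$ permanents described in \cite{HPPRS21} suggested looking at $(k,N)=(3,7)$. Our proof uses no result from those papers.

\section{Generators of large degree}
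\label{SEC:degree}

One might try to repair the conjecture by allowing quintics, or relations of some other fixed degree. We now show that this is impossible.

Let $k\ge4$ and $p=\lfloor k/2\rfloor$. A \emph{trail} is a walk that repeats no edge. Let $\ell_k$ be the length of the longest trail in the complete graph $K_p$. Fix an integer $\ell$ with
\begin{equation}\label{EqRange}
1\le\ell\le\ell_k,\qquad 6\ell\le N-k,
\end{equation}
and a trail $w_0,\dots,w_\ell$ in $K_p$. Assign to each vertex $w$ of $K_p$ two rows $w^0,w^1$ of $H$, all these rows being distinct. The set
$$
E=\big\{\{w_{t-1}^a,w_t^b\}:\ 1\le t\le\ell,\ a,b\in\{0,1\}\big\}
$$
consists of $4\ell$ distinct pairs of rows, which we call edges.

Choose $2\ell$ columns of $H$, called \emph{colors}. Label them $(t,a)$ for $0\le t\le\ell$ and $a\in\{0,1\}$, with the identifications $(0,0)=(0,1)$ and $(\ell,0)=(\ell,1)$. Define two colorings $c,c'$ of $E$ as follows: for $e=\{w_{t-1}^a,w_t^b\}$,
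$$
\big(c(e),c'(e)\big)=
\begin{cases}
\big((t,a),(t-1,b)\big)&\text{if }a=b,\\
\big((t-1,b),(t,a)\big)&\text{if }a\ne b.
\end{cases}
$$
Call two colorings of a set of edges \emph{equivalent} if every row meets the same number of edges of each color in both.

\begin{lemma}\label{LemColor}
The colorings $c$ and $c'$ are equivalent. If $E'$ is a proper subset of $E$, then no other coloring of $E'$ is equivalent to the restriction of $c$.
\end{lemma}

For a pair of rows $e=\{i,j\}$ and distinct columns $u,v$, let
$$
\kappa_{e}(u,v)=q_{e,\{u,v\}}-q_{\{i\},\{u\}}\,q_{\{j\},\{v\}}-q_{\{i\},\{v\}}\,q_{\{j\},\{u\}}\,.
$$
Up to sign, this is a cycle-sum in the sense of Lin and Sturmfels \cite{LinStu09}. Choose a set $B$ of $4\ell$ further columns, and define
$$
P_\ell=\det\big(\kappa_e(c(e),b)\big)_{e\in E,\,b\in B}-\det\big(\kappa_e(c'(e),b)\big)_{e\in E,\,b\in B}\,.
$$

\begin{theorem}\label{ThmDegree}
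For every $\ell$ satisfying \eqref{EqRange}, the polynomial $P_\ell$ lies in $\cJ\setminus\cJ^{(4\ell-1)}$. Hence degree $4\ell-1$ does not suffice at $H=0$, and $\cI_{k,N}$ has a minimal generator whose degree lies between $4\ell$ and $8\ell$. In particular, for $k\ge4$,
$$
D(k,N)\ \ge\ \min\Big\{\frac{(k-3)^2}{2},\ \frac{2(N-k-5)}{3}\Big\}.
$$
\end{theorem}

For example, when $N\ge k^2$ the ideal needs generators of degree at least $(1-o(1))k^2/2$ as $k\to\infty$.

Lemma~\ref{LemColor} describes what the theory of Markov bases calls an indispensable move; see \cite{DiaStu98} for that theory and \cite{DeLOnn06} for moves of large degree. For a toric ideal, such a move gives a minimal generator directly. The ideal $\cI_{k,N}$ is not toric, and the purpose of the alternating sum over $B$ is to isolate a part of it to which the toric reasoning applies.

\section{Conclusion and open problems}
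\label{SEC:conclusion}

We have determined the pairs $(k,N)$ for which the ideal of the projection DPP is generated by quartics. We have also shown that the degrees of its generators can grow quadratically with the rank, although degree four suffices at every irreducible point.

We do not prove an upper bound on $D(k,N)$. It would be interesting to know whether $D(k,N)=O(k^2)$ uniformly in $N$, which would make Theorem~\ref{ThmDegree} sharp up to a constant for large $N$. We also leave open whether $D(k,2k)$ grows faster than linearly, and whether $D(3,7)=5$.

\section{Proofs}
\label{SEC:proofs}

\subsection{A determinantal identity and its consequences}

Multilinearity of the determinant gives the identity on which \cite{BMRU17} is built (Lemma 17 there). Applied to $\Diag(z)M$, it reads
\begin{equation}\label{EqKey}
f_M(z)=\sum_{J\subset[N]}\det(M_{J,J})\,z^J .
\end{equation}
For a set $S$ of rows and a set $J$ of columns of $H$, the principal minor of $L_H$ indexed by $S\cup J$ is $\det(H_{S,J})^2$ if $|S|=|J|$ and zero otherwise. Hence
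\begin{equation}\label{EqGen}
f_{L_H}(z)=\sum_{|S|=|J|}\det(H_{S,J})^2\,z^{S\cup J}.
\end{equation}

Let $M$ be symmetric and suppose that $f_M(y)$ is invertible. Then the matrix $M[y]=M(I+\Diag(y)M)^{-1}$ is symmetric, $M[y][-y]=M$, and
\begin{equation}\label{EqShift}
f_M(z+y)=f_M(y)\,f_{M[y]}(z).
\end{equation}

We next recall some facts from \cite{HolStu07}. Let $f=\sum_Jp_Jz^J$ be multiaffine and let $T=\{i,j,l\}$. Viewed as a polynomial in $z_i,z_j,z_l$, the polynomial $f$ has eight coefficients. Let $\Det_T(f)$ be Cayley's hyperdeterminant of these coefficients. It is a polynomial in the variables outside $T$, and its coefficients are quartic forms in the $p_J$. The hyperdeterminant is invariant under translations of $z_i,z_j,z_l$. Therefore the condition $\Det_T(f)=0$ is preserved by all translations of $z$.

If $p_\emptyset=1$, the constant term of $\Det_T(f)$ is
\begin{equation}\label{EqHyper}
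\omega_T^2-4\,\delta_{ij}\delta_{jl}\delta_{il},
\end{equation}
where
$$
\delta_{ij}=p_ip_j-p_{ij},\qquad
\omega_T=p_{ijl}-p_ip_{jl}-p_jp_{il}-p_lp_{ij}+2p_ip_jp_l .
$$
For $f=f_M$ with $M$ symmetric, we have $\delta_{ij}=M_{ij}^2$ and $\omega_T=2M_{ij}M_{jl}M_{il}$, so \eqref{EqHyper} vanishes. By \eqref{EqShift}, it follows that $\Det_T(f_M)=0$ identically in $z$ and $M$. In view of \eqref{EqGen},
\begin{equation}\label{EqQuartics}
\text{all coefficients of }\ \Det_T\Big(\sum q_{S,J}\,z^{S\cup J}\Big)\ \text{ lie in }\cJ^{(4)}.
\end{equation}

\subsection{Auxiliary lemma}

The following lemma is a version over local rings of the reconstruction of a generic symmetric matrix from its principal minors in \cite[Section 3]{HolStu07}.

\begin{lemma}\label{LemLift}
Let $\cO$ be a complete Noetherian local $\C$-algebra with residue field $\C$, and let $L$ be an irreducible complex symmetric matrix. Let $f\in\cO[z]$ be multiaffine. Assume that $f(0)=1$, that $f$ reduces to $f_L$, and that $\Det_T(f)=0$ for all triples $T$. Then there is exactly one symmetric matrix $M$ over $\cO$ that reduces to $L$ and satisfies $f_M=f$.
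\end{lemma}

\begin{proof}
Write $f=\sum p_Jz^J$, and assume first that $L_{ij}\ne0$ for all $i\ne j$. We are forced to take $M_{ii}=p_i$, and to take for $M_{ij}$ a square root of $\delta_{ij}$ that reduces to $L_{ij}$. By Hensel's lemma, this square root exists and is unique. With this choice, $f$ and $f_M$ agree in degrees at most two.

For $T=\{i,j,l\}$, the vanishing of \eqref{EqHyper} reads
$$
(\omega_T-2M_{ij}M_{jl}M_{il})(\omega_T+2M_{ij}M_{jl}M_{il})=0 .
$$
The second factor reduces to $4L_{ij}L_{jl}L_{il}\neq0$, so it is a unit. Hence $\omega_T=2M_{ij}M_{jl}M_{il}$. Thus $\omega_T$ is a unit, and $f$ and $f_M$ agree in degree three.

Now let $|J|\ge4$ and choose a triple $T\subset J$. The coefficient of $z^{J\setminus T}$ in $\Det_T(f)$ is $2\omega_Tp_J$ plus a fixed polynomial in the $p_{J'}$ with $J'\subsetneq J$. This coefficient vanishes both for $f$ and for $f_M$. Induction on $|J|$ gives $f=f_M$.

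For general $L$, we use the shortest path argument from the proof of \cite[Theorem 8]{BMRU17}. Near $y=0$,
$$
L[y]_{ij}=\sum_{m\ge0}(-1)^m\sum_{i_1,\dots,i_m}L_{ii_1}y_{i_1}L_{i_1i_2}\cdots y_{i_m}L_{i_mj}\,.
$$
Let $i\ne j$, and let $i,i_1,\dots,i_m,j$ be a shortest path in the graph of $L$. This path has no chord, so only one ordering of $i_1,\dots,i_m$ contributes to the coefficient of $y_{i_1}\cdots y_{i_m}$. That coefficient is therefore nonzero. Consequently, there is $y\in\C^N$ such that $f_L(y)\ne0$ and all off-diagonal entries of $L[y]$ are nonzero.

The polynomial $g(z)=f(z+y)/f(y)$ and the matrix $L[y]$ satisfy the hypotheses of the first case. The map $M\mapsto M[y]$ is a bijection from the symmetric lifts of $L$ to those of $L[y]$. By \eqref{EqShift} and $f(0)=f_M(0)=1$, we have $f_M=f$ if and only if $f_{M[y]}=g$. The lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{LemRestrict}}

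For (i), suppose that degree $d$ suffices at $0$, and let $G\in\cJ$ be multihomogeneous. Then $UG\in\cJ^{(d)}$ for some $U$ with nonzero constant term $U(0)$. Every variable has nonzero multidegree, so the component of $UG$ in the multidegree of $G$ is $U(0)G$. Hence $G\in\cJ^{(d)}$. The converse is immediate.

For (ii), note that $\cJ'\subset\cJ$. Setting the variables outside $\cP'$ to zero defines a homomorphism $\cP\to\cP'$ that fixes $\cP'$ and does not increase degrees. It corresponds to setting the entries of $H$ outside the submatrix to zero, so it maps $\cJ$ into $\cJ'$. It therefore maps $\cJ^{(d)}$ into $\cJ'^{(d)}$, and so $\cJ^{(d)}\cap\cP'\subset\cJ'^{(d)}$. \qed

\subsection{Proof of Theorem \ref{ThmIrreducible}}

Let $\cO$ be the completion of the local ring of $\cP/\cJ^{(4)}$ at the point $q(H)$. Put $f=\sum q_{S,J}z^{S\cup J}\in\cO[z]$. By \eqref{EqGen} and \eqref{EqQuartics}, Lemma~\ref{LemLift} applies with $L=L_H$. So $f=f_M$ for a unique symmetric lift $M$ of $L_H$.

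Let $\Delta$ be the diagonal matrix with entries $2$ on $[k]$ and $1/2$ elsewhere. Every monomial of $f$ has $|S|=|J|$, so
$$
f_{\Delta M\Delta}(z)=f(\Delta^2z)=f(z).
$$
Moreover, $\Delta L_H\Delta=L_H$. Uniqueness gives $\Delta M\Delta=M$, which forces the two diagonal blocks of $M$ to vanish. Thus $M=L_{\tilde H}$ for a matrix $\tilde H$ over $\cO$.

By \eqref{EqGen}, we have $q_{S,J}=\det(\tilde H_{S,J})^2$ in $\cO$ for all $S,J$. Hence every $G\in\cJ$ is zero in $\cO$. A Noetherian local ring embeds in its completion, so $G$ is already zero in the local ring of $\cP/\cJ^{(4)}$ at $q(H)$. This is the assertion. \qed

\subsection{Proof of Proposition \ref{PropQuintic}}

\paragraph{A normalization.}
Call $V$ \emph{normalized} if its first four columns are the three coordinate vectors and $(1,1,1)^\top$. A generic $V$ can be normalized by a change of basis and a rescaling of its columns. Therefore, a homogeneous polynomial in which each item occurs equally often in every monomial is a relation if and only if it vanishes on normalized matrices.

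For normalized $V$ and $u\in\{5,6,7\}$, let $x^u_1,x^u_2,x^u_3$ be the entries of column $u$, and put $x^u_4=0$. Then
$$
r_i=1,\qquad t_{\{i,j\}}(u)=(x^u_i-x^u_j)^2,\qquad
s_F(u,v)=\Big(\det\,(1,\,x^u_i,\,x^v_i)_{i\in F}\Big)^2 .
$$
The six functions $t_e(u)$ form a basis of the quadratic forms in column $u$. Hence products of such functions, with one factor for each column in a given set, are linearly independent.

Put $\eps_{e,e'}=-1$ if $e=e'$, and $\eps_{e,e'}=1$ otherwise. The polarized form of Heron's formula is
\begin{equation}\label{EqHeron}
2s_F(u,v)=\sum_{e,e'\subset F}\eps_{e,e'}\,t_e(u)\,t_{e'}(v).
\end{equation}
To check it, translate the coordinates on $F$ to $(x,y,0)$ for $u$ and $(x',y',0)$ for $v$. Both sides then expand to $2(xy'-yx')^2$.

By \eqref{EqHeron}, for any array of coefficients $\gamma=(\gamma_{F,e})$,
\begin{equation}\label{EqExpand}
2\sum_{F,e}\gamma_{F,e}\ s_F(5,\cdot)\wedge t_e=\sum_{e_1,e_2,e_3}W_\gamma(e_1,e_2,e_3)\,t_{e_1}(5)\,t_{e_2}(6)\,t_{e_3}(7)
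\end{equation}
on normalized matrices, where
$$
W_\gamma(e_1,e_2,e_3)=X_\gamma(e_1,e_2,e_3)-X_\gamma(e_1,e_3,e_2),\qquad
X_\gamma(e_1,e_2,e_3)=\eps_{e_1,e_2}\sum_{F\supset e_1\cup e_2}\gamma_{F,e_3}\,.
$$

\paragraph{$Q$ is a relation.}
Take $\gamma_{F,e}=1$ if $e\subset F$, and $\gamma_{F,e}=-2$ otherwise. Call two edges adjacent if they share exactly one vertex. The value of $X_\gamma(e_1,e_2,e_3)$ is as follows.
\begin{itemize}
\item If $e_2=\bar e_1$, it is $0$.
\item If $e_2=e_1$, it is $-2$, $1$ or $4$, according as $e_3$ is equal, adjacent or opposite to $e_1$.
\item If $e_2$ is adjacent to $e_1$, it is $1$ when $e_3\subset e_1\cup e_2$, and $-2$ otherwise.
\end{itemize}
When neither $e_2$ nor $e_3$ equals $\bar e_1$, these values are symmetric in $e_2$ and $e_3$, so $W_\gamma=0$. Further, $W_\gamma(e,e,\bar e)=4$, and $W_\gamma(e,e',\bar e)=-2$ for $e'$ adjacent to $e$. The remaining values follow from the antisymmetry of $W_\gamma$ in its last two arguments. Thus \eqref{EqExpand} says exactly that $Q_0$ vanishes on normalized matrices. So does $Q$, which is therefore a relation.

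\paragraph{$Q$ is not generated by quartics.}
We now work in $\cP$, where $r_4=1$. There $Q$ has degree two in each row $1,2,3$ and degree one in each column $5,6,7$. It changes sign under the transposition $\tau=(6\ 7)$. It also involves variables $s_{F_0}(\cdot,\cdot)$, where $F_0=\{1,2,3\}$.

Suppose that $Q\in\cJ^{(4)}$. Then $Q$ is a sum of products $\mu G$ that have the multidegree of $Q$, where $\mu$ is a monomial and $G\in\cJ$ is nonzero, multihomogeneous and of degree at most four. We claim that
\begin{equation}\label{EqClaim}
(1-\tau)(\mu G)\ \text{ involves no variable } s_{F_0}(\cdot,\cdot).
\end{equation}
Summing over the products then contradicts $(1-\tau)Q=2Q$.

To prove \eqref{EqClaim}, homogenize $G$ with $r_4$ to a quartic. For $i\in[4]$, let $m_i$ be the number of factors in a monomial of $G$ that omit the item $i$. It is the same for all monomials of $G$. For $i\le3$ it is the degree of $G$ in row $i$, so
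$$
m_1,m_2,m_3\le2.
$$
The factors $t_e$ and $s_F$ omit exactly the vertices in their subscripts, and $r_i$ omits only $i$. This has two consequences. A monomial of $G$ is determined by its factors other than the $r_i$. Moreover, at most $m_i$ of its factors $t_e,s_F$ have a subscript containing $i$. We distinguish three cases according to how many of the columns $5,6,7$ occur in $G$.

\emph{At most one column occurs.} On normalized matrices, the monomials of $G$ become distinct functions among $1$ and the $t_e(u)$. These are linearly independent, so $G=0$. This case is therefore impossible.

\emph{Exactly two columns $u,v$ occur.} Then $\mu$ involves the third column $u'$ through a factor $t_e(u')$ and has no factor $s_F$. Suppose that $G$ involves $s_{F_0}(u,v)$. For distinct edges $e_1,e_2\subset F_0$, the product $t_{e_1}(u)t_{e_2}(v)$ occurs in \eqref{EqHeron} only for $F=F_0$. By linear independence, it must be cancelled by a monomial of $G$ with the same two factors. Any vertex of $F_0$ can be the common vertex of $e_1$ and $e_2$, so $m_1=m_2=m_3=2$. But the edge $e$ meets $F_0$, so $\mu G$ has degree at least three in some row, a contradiction. Hence $\mu G$ involves no variable $s_{F_0}(\cdot,\cdot)$, and \eqref{EqClaim} holds.

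\emph{All three columns occur.} Then $\mu$ is fixed by $\tau$, so it is enough to examine the relation $G'=(1-\tau)G$. The four factors of a monomial contain twelve items, nine of them in $[4]$. Hence
$$
m_1+m_2+m_3+m_4=16-9=7.
$$
Monomials containing $q_{\{5,6,7\}}$ or some $s_F(6,7)$ are fixed by $\tau$, so they do not occur in $G'$. After setting $r_i=1$, the polynomial $G'$ is thus the left side of \eqref{EqExpand}, for some $\gamma$, plus a combination of products $t_{e_1}(5)t_{e_2}(6)t_{e_3}(7)$. The bound on subscripts and linear independence give, for each $i\in[4]$:
\begin{enumerate}
\item[(a)] $\gamma_{F,e}=0$ if more than $m_i$ of the sets $F,e$ contain $i$;
\item[(b)] $W_\gamma(e_1,e_2,e_3)=0$ if more than $m_i$ of the edges $e_1,e_2,e_3$ contain $i$.
\end{enumerate}

We first show that
\begin{equation}\label{EqFace}
i\in F\ \text{ and }\ m_i\le1\quad\Longrightarrow\quad\gamma_{F,e}=0\ \text{ for all }e.
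\end{equation}
Let $e_1,e_2$ be the two edges of $F$ that contain $i$. Then $X_\gamma(e_1,e_2,e)=\gamma_{F,e}$. The quantity $X_\gamma(e_1,e,e_2)$ involves only coefficients $\gamma_{F',e_2}$ with $i\in F'$, and these vanish by (a). So $\gamma_{F,e}=W_\gamma(e_1,e_2,e)$, which is zero by (b). This proves \eqref{EqFace}.

Suppose that some $\gamma_{F_0,e}$ is nonzero. By \eqref{EqFace}, $m_1=m_2=m_3=2$, and therefore $m_4=1$. By \eqref{EqFace} again, $\gamma_{F,e}=0$ for all $F\neq F_0$. Write $\gamma_e=\gamma_{F_0,e}$, and abbreviate $\{i,j\}$ to $ij$. For every ordering $i,j,l$ of $F_0$, property (b) at the vertex $i$ gives
$$
0=W_\gamma(ij,il,i4)=\gamma_{i4},\qquad 0=W_\gamma(ij,ij,il)=-\gamma_{il}-\gamma_{ij}\,.
$$
The second family of equations forces $\gamma_{12}=\gamma_{13}=\gamma_{23}=0$. So all the $\gamma_e$ vanish, a contradiction. This proves \eqref{EqClaim} and the proposition. \qed

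\subsection{Proof of Theorem \ref{ThmClassification}}

By \cite[Theorem 3.5]{DFRS24}, the ideal $\cI_{2,N}$ is generated by the $4\times4$ minors of the symmetric matrix with entries $q_{\{i,j\}}$ and zero diagonal. The computation reported after \cite[Conjecture 3.7]{DFRS24} shows that $\cI_{3,6}$ is generated by $285$ quartics. Together with duality, these results give the positive cases.

In every other case, we may assume by duality that $k\ge3$ and $N-k\ge4$. Then $H$ has a $3\times4$ submatrix. Proposition~\ref{PropQuintic} and Lemma~\ref{LemRestrict}(ii) provide an element of $\cJ\setminus\cJ^{(4)}$ of degree at most five. Its homogenization is a quintic relation that is not generated by relations of lower degree. By Lemma~\ref{LemRestrict}(i), degree four does not suffice at $H=0$. \qed

\subsection{Proof of Lemma \ref{LemColor}}

For $0<t<\ell$, the edges of color $(t,a)$ are
\begin{align*}
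&\{w_{t-1}^a,w_t^a\}\ \text{ and }\ \{w_t^{1-a},w_{t+1}^a\}&&\text{under }c,\\
&\{w_{t-1}^a,w_t^{1-a}\}\ \text{ and }\ \{w_t^{a},w_{t+1}^a\}&&\text{under }c'.
\end{align*}
The four rows $w_{t-1}^a,w_t^0,w_t^1,w_{t+1}^a$ are distinct, because $w_{t-1}\ne w_{t+1}$ in a trail. The two color classes are perfect matchings of these rows. The third perfect matching contains $\{w_t^0,w_t^1\}$, which is not in $E$. The same description holds for the color $(0,0)$, with the rows $w_0^0,w_0^1,w_1^0,w_1^1$, and for the color $(\ell,0)$, with the rows $w_{\ell-1}^0,w_{\ell-1}^1,w_\ell^0,w_\ell^1$. In particular, $c$ and $c'$ are equivalent.

Let $\tilde c$ be a coloring of $E'\subset E$ that is equivalent to the restriction of $c$. If a color has at most one edge in $E'$ under $c$, then it has the same edges under $\tilde c$. If it has two, then its class under $\tilde c$ is a perfect matching of the same four rows, so it is the class under $c$ or the class under $c'$. Let $\cS$ be the set of colors for which the last alternative occurs.

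The set of edges of $E'$ on which $\tilde c$ and $c$ differ equals $c^{-1}(\cS)$, and it also equals $c'^{-1}(\cS)$. So $c(e)\in\cS$ if and only if $c'(e)\in\cS$, for every $e\in E$. This means that $(t,a)\in\cS$ if and only if $(t-1,b)\in\cS$, for all $1\le t\le\ell$ and all $a,b$. Hence $\cS$ is empty or contains every color. In the first case $\tilde c=c$ on $E'$, and in the second case $E'=E$. \qed

\subsection{Proof of Theorem \ref{ThmDegree}}

\paragraph{$P_\ell$ lies in $\cJ$.}
For $e=\{i,j\}$ and a column $u$, put $h_{e,u}=H_{iu}H_{ju}$. Expanding a squared $2\times2$ determinant shows that $\kappa_e(u,v)$ takes the value $-2h_{e,u}h_{e,v}$ at $q(H)$. Therefore
$$
P_\ell(q(H))=(-2)^{4\ell}\Big(\prod_{e\in E}h_{e,c(e)}-\prod_{e\in E}h_{e,c'(e)}\Big)\det(h_{e,b})_{e\in E,\,b\in B}\,.
$$
Two colorings give the same product exactly when they are equivalent. By Lemma~\ref{LemColor}, $P_\ell\in\cJ$.

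\paragraph{A test homomorphism.}
Consider the exterior algebra with generators $\theta_e$ for $e\in E$ and $\psi_b$ for $b\in B$. Its even part is commutative. Define a homomorphism $\phi$ from $\cP$ to this even part by
$$
\phi\big(q_{e,\{c(e),b\}}\big)=\theta_e\psi_b\qquad(e\in E,\ b\in B),
$$
with all other variables sent to zero. Then $\phi(\kappa_e(c(e),b))=\theta_e\psi_b$. Also $\phi(\kappa_e(c'(e),b))=0$, because $c'(e)\ne c(e)$. In the expansion of the first determinant in $P_\ell$, the sign of each permutation cancels the sign produced by reordering the $\psi_b$. Hence
$$
\phi(P_\ell)=\pm(4\ell)!\,\prod_{e\in E}\theta_e\prod_{b\in B}\psi_b\ne0 .
$$
To prove that $P_\ell\notin\cJ^{(4\ell-1)}$, it remains to show that $\phi(G)=0$ for every $G\in\cJ$ of degree less than $4\ell$.

\paragraph{Relations of smaller degree.}
We may assume that $G$ is multihomogeneous. If it has degree at least two in some column $b\in B$, then $\phi(G)=0$ since $\psi_b^2=0$. Otherwise, let $B'$ be the set of columns of $B$ in which $G$ has degree one, and let $m=|B'|$.

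For a permutation $\sigma$ of $B'$, we have $\phi(\sigma G)=\sgn(\sigma)\phi(G)$. We may therefore replace $G$ by $\frac1{m!}\sum_\sigma\sgn(\sigma)\,\sigma G$, and assume that $G$ is alternating in $B'$. If a variable contains two columns of $B'$, then any monomial of this multidegree containing it is fixed by their transposition. So no such variable occurs in $G$.

Suppose that a monomial $\mu$ occurs in $G$ and that $\phi(\mu)\ne0$. Then
$$
\mu=\prod_{e\in E'}q_{e,\{c(e),\beta(e)\}}
$$
for a subset $E'\subset E$ and a bijection $\beta:E'\to B'$. Since $|E'|\le\deg G<4\ell$, the subset $E'$ is proper. We compute the coefficient of
$$
\eta=\prod_{e\in E'}h_{e,c(e)}\,h_{e,\beta(e)}
$$
in $G(q(H))$, viewed as a polynomial in the entries of $H$.

Let $\mu'$ be a monomial of $G$ whose expansion contains $\eta$. For each $e\in E'$, exactly one factor $q_{S,J}$ of $\mu'$ has $\beta(e)\in J$, and these $m$ factors are distinct. The factor that contains $\beta(e)$ must supply $h_{e,\beta(e)}$. So $e\subset S$, and this factor has degree $2|S|\ge4$ in $H$. But $\eta$ has degree $4m$. Hence $S=e$ for each of these factors, and $\mu'$ has no others:
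$$
\mu'=\prod_{e\in E'}q_{e,\{\tilde c(e),\beta(e)\}}
$$
for some columns $\tilde c(e)\notin B'$.

In the expansion of the factor indexed by $e$, the only term that contains $h_{e,\beta(e)}$ is $-2h_{e,\tilde c(e)}h_{e,\beta(e)}$. It follows that $\prod_{e\in E'}h_{e,\tilde c(e)}=\prod_{e\in E'}h_{e,c(e)}$. So $\tilde c$ is a coloring of $E'$ equivalent to the restriction of $c$. By Lemma~\ref{LemColor}, $\tilde c=c$ on $E'$, that is, $\mu'=\mu$.

The coefficient of $\eta$ in $G(q(H))$ is thus $(-2)^m$ times the coefficient of $\mu$ in $G$, which is nonzero. This contradicts $G\in\cJ$. Hence $\phi$ kills every monomial of $G$, and $P_\ell\notin\cJ^{(4\ell-1)}$.

\paragraph{Consequences.}
By Lemma~\ref{LemRestrict}(i), degree $4\ell-1$ does not suffice at $H=0$. The homogenization of $P_\ell$ is a relation of degree at most $8\ell$ that is not generated by relations of degree less than $4\ell$. So some minimal generator of $\cI_{k,N}$ has degree between $4\ell$ and $8\ell$.

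Finally, we bound $\ell_k$. If $p$ is odd, $K_p$ has an Euler tour. If $p$ is even, it has an Euler trail once a matching of $p/2-1$ edges is removed. In both cases $\ell_k\ge p(p-2)/2+1$. Since $p\ge(k-1)/2$,
$$
4\ell_k\ge2(p-1)^2+2>\frac{(k-3)^2}{2}\,.
$$
If $N-k\ge6$, take $\ell=\min\{\ell_k,\lfloor(N-k)/6\rfloor\}$. The stated bound on $D(k,N)$ then follows from $4\lfloor(N-k)/6\rfloor\ge2(N-k-5)/3$. If $N-k\le5$, the bound is trivial. \qed

\begin{thebibliography}{HPPRS21}

\bibitem[AV24]{AlAVin24}
A.~Al Ahmadieh and C.~Vinzant.
Characterizing principal minors of symmetric matrices via determinantal multiaffine polynomials.
\emph{J. Algebra}, 638:255--278, 2024.

\bibitem[BCV13]{BCV13}
W.~Bruns, A.~Conca and M.~Varbaro.
Relations between the minors of a generic matrix.
\emph{Adv. Math.}, 244:171--206, 2013.

\bibitem[BMRU17]{BMRU17}
V.-E.~Brunel, A.~Moitra, P.~Rigollet and J.~Urschel.
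Maximum likelihood estimation of determinantal point processes.
arXiv:1701.06501, 2017.

\bibitem[DFRS24]{DFRS24}
K.~Devriendt, H.~Friedman, B.~Reinke and B.~Sturmfels.
The two lives of the Grassmannian.
arXiv:2401.03684, 2024.

\bibitem[DO06]{DeLOnn06}
J.~A.~De Loera and S.~Onn.
Markov bases of three-way tables are arbitrarily complicated.
\emph{J. Symbolic Comput.}, 41:173--181, 2006.

\bibitem[DS98]{DiaStu98}
P.~Diaconis and B.~Sturmfels.
Algebraic algorithms for sampling from conditional distributions.
\emph{Ann. Statist.}, 26:363--397, 1998.

\bibitem[HKPV06]{HKPV06}
J.~B.~Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag.
Determinantal processes and independence.
\emph{Probab. Surv.}, 3:206--229, 2006.

\bibitem[HPPRS21]{HPPRS21}
H.~Huang, M.~Perlman, C.~Polini, C.~Raicu and A.~Sammartano.
Relations between the $2\times2$ minors of a generic matrix.
\emph{Adv. Math.}, 386:107807, 2021.

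\bibitem[HS07]{HolStu07}
O.~Holtz and B.~Sturmfels.
Hyperdeterminantal relations among symmetric principal minors.
\emph{J. Algebra}, 316:634--648, 2007.

\bibitem[KT12]{KulTas12}
A.~Kulesza and B.~Taskar.
Determinantal point processes for machine learning.
\emph{Found. Trends Mach. Learn.}, 5:123--286, 2012.

\bibitem[LS09]{LinStu09}
S.~Lin and B.~Sturmfels.
Polynomial relations among principal minors of a $4\times4$-matrix.
\emph{J. Algebra}, 322:4121--4131, 2009.

\bibitem[Lyo03]{Lyo03}
R.~Lyons.
Determinantal probability measures.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 98:167--212, 2003.

\bibitem[Mac75]{Mac75}
O.~Macchi.
The coincidence approach to stochastic point processes.
\emph{Adv. in Appl. Probab.}, 7:83--122, 1975.

\bibitem[Oed11]{Oed11}
L.~Oeding.
Set-theoretic defining equations of the variety of principal minors of symmetric matrices.
\emph{Algebra Number Theory}, 5:75--109, 2011.

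\end{thebibliography}

\end{document}
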